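\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Every graph is a steady state of temporal learning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask which networks can be produced by temporal learning. In the model of Jost and Kolwankar, coupled logistic maps prune their connections by a rule based on spike-timing-dependent plasticity, and simulations end in a steady network with a broad degree distribution. We prove that steady states are reached with positive probability for every network size and learning rate, and that every graph is the underlying graph of such a state. An acyclic network occurs with positive probability if and only if each of its components has exactly one source. It can then be reached from every open set of initial weights.
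\end{abstract}

\section{Introduction}

The structure of a network is often explained by the way it has grown, as in preferential attachment \cite{BA}. It can also be shaped by the activity that the network carries. The developing brain is the standard example: it starts with an excess of synapses and loses many of them while it learns. Coupled chaotic maps with adaptive weights are a simple setting for this idea \cite{IK}.

Jost and Kolwankar \cite{JK} equipped a globally coupled network of logistic maps with a discrete form of spike-timing-dependent plasticity (STDP). In simulations with up to 2048 nodes, they found a steady residual network with a broad degree distribution. It had of the order of one edge per node and contained only 4 of the 13 connected triads. They suggested that the combined dynamics of nodes and weights has an attractor with these universal properties. Related self-organization has been found with neuron models \cite{SK,RKSJ1,RKSJ2}, again mainly by simulation. For a different adaptive network of logistic maps, based on rewiring, Botella-Soler and Glendinning proved that the topology freezes \cite{BG}. For the model of \cite{JK}, we know of no proof that a steady state with a nontrivial network is reached with positive probability, and of no description of the networks that can occur.

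We address both questions for the original map, learning rule and distribution of initial weights, at every size and learning rate. We give a necessary and sufficient condition within a class of directed networks that contains all acyclic ones. It follows that every undirected graph, and hence every degree distribution, is learnt with positive probability. In particular, the properties observed in \cite{JK} do not hold for almost every initial condition. We do not estimate the probabilities, and so we do not prove that heavy tails are the typical outcome.

The proof uses three ideas from elsewhere. A transversally stable chaotic state has a basin of positive measure, and such basins can be intermingled \cite{AYYK}. Slow variables can be steered by a succession of homoclinic excursions, as in work on Arnold diffusion \cite{GLS}. Finally, Bony's invariance theorem \cite{Bony} turns infinitesimal moves into finite ones. Our excursions are built from the two-to-one symmetry of the logistic map at its critical point.

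\section{Model}

\subsection{Coupled map network}

There are $N\ge2$ nodes, with states $X(n)\in[0,1]^N$ that evolve by
\begin{equation}\label{eq:cml}
X(n+1)=G(n)f(X(n)),\qquad f(x)=4x(1-x),
\end{equation}
where $f$ acts on each coordinate. For $i\ne j$, the entry $G_{ij}\ge0$ is the weight of the edge $j\to i$. The diagonal is always fixed by $G_{ii}=1-\sum_{j\ne i}G_{ij}$.

We write $\one$ for the vector of ones, $\one_S$ for the indicator of a set $S$ of nodes, and $p=3/4$ for the interior fixed point of $f$. The map $f$ is mixing with respect to the arcsine law, and its Lyapunov exponent is $\log2$.

\subsection{The learning rule}

With a learning rate $\epsilon>0$, the weight of each existing edge changes by
\begin{equation}\label{eq:rule}
G_{ij}(n+1)=G_{ij}(n)+\epsilon\bigl(X_j(n)X_i(n+1)-X_j(n+1)X_i(n)\bigr).
\end{equation}
This is the rule of \cite{JK}, with time labelled so that each step of \eqref{eq:cml} uses the most recently updated weights. An edge whose weight becomes negative is pruned, that is, its weight is set to zero for good.

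At time $0$ all edges are present. As in \cite{JK}, their weights are independent and uniform in $(0,g)$, where
\[
g=\frac1{4(N-1)}.
\]
We take $X(0)$ uniform in $(0,1)^N$ and independent of the weights.

We say that a run \emph{settles on} a directed graph $H$ if the diagonal of $G(n)$ never becomes negative, the set of unpruned edges is eventually that of $H$, and the weights of these edges converge to positive limits.

\subsection{Networks}

If $j\to i$ is an edge, $j$ is a \emph{parent} of $i$. A \emph{source} is a node without parents. A \emph{component} is a connected component of the underlying undirected graph. A \emph{strong component} is a maximal set of nodes that can reach one another along directed paths.

We call $H$ \emph{driven} if every node other than a source has a parent outside its own strong component. Every acyclic graph is driven, but driven graphs may also contain cycles and double links. In a driven graph, every node can be reached from a source.

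\section{Results}

\begin{theorem}\label{thm}
Let $N\ge2$ and $\epsilon>0$, and let $H$ be a driven graph on the $N$ nodes.
\begin{itemize}
\item[(a)] The run settles on $H$ with positive probability if and only if each component of $H$ contains exactly one source.
\item[(b)] Suppose that this condition holds and that $H$ is acyclic. Let $u\in(0,1)$, and let $G^0$ be any matrix with all weights in $(0,g)$. Then every neighbourhood of $(u\one,G^0)$ contains a set of positive measure of initial conditions that settle on $H$.
\end{itemize}
The runs of positive probability in (a) and (b) can be chosen so that the weights converge, and the nodes of each component synchronize, exponentially fast.
\end{theorem}

\begin{corollary}\label{cor}
For all $N\ge2$ and $\epsilon>0$ the following hold.
\begin{itemize}
\item[(i)] Every simple undirected graph on the $N$ nodes is, with positive probability, the underlying graph of the steady state. This remains true if the initial weights are restricted to any nonempty open subset of their range.
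\item[(ii)] Every directed graph on $N-1$ of the nodes is, with positive probability, an induced subgraph of the steady state. In particular, all 13 connected triads occur for $N\ge4$.
\item[(iii)] The final number of edges takes each of the values $0,1,\dots,(N-1)^2$ with positive probability.
\end{itemize}
\end{corollary}

For (i), order each component so that every node but the first has an earlier neighbour, and direct all edges forwards. For (ii), let the remaining node be a source with an edge to every other node. These graphs, together with stars accompanied by isolated nodes, give (iii).

We first prove the negative half of the theorem. For the positive half we start from a synchronized steady state on $H$ and go backwards in time. We lower the weights through the synchronization threshold, steer them to small values, and finally put back the pruned edges.

\subsection{Networks that cannot be learnt}

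Suppose that a component of $H$ contains two sources $r$ and $r'$.

Fix a time $n_0$ and a list of which edges are pruned at which times up to $n_0$. On the corresponding event, $X(n_0)$ is a polynomial function of $(X(0),G(0))$. Consider this polynomial at $(p\one,I)$. Since $f'(p)=-2$ and variations of $G$ have zero row sums, its derivative with respect to $X(0)$ is $(-2)^{n_0}I$ there. Its Jacobian determinant is therefore nonzero almost everywhere, and preimages of null sets are null. There are only countably many such events.

After the last pruning, each source simply iterates $f$. Since $f$ is mixing, almost every tuple of source states has a dense orbit. Hence, for almost every run that settles on $H$, there are times $n_k\to\infty$ with $X(n_k)\to Y(0)$, where $Y_r(0)$ has least period 2 under $f$ and all other sources have least period 3. Let $G^\infty$ be the limit matrix and put $Y(t+1)=G^\infty f(Y(t))$. The increments in \eqref{eq:rule} tend to zero, so
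\[
Y_j(t)Y_i(t+1)=Y_j(t+1)Y_i(t)\qquad\text{for every edge $j\to i$ of $H$ and all $t\ge0$.}
\]

If the sequence $Y_j$ is positive and not constant, this gives $Y_i=cY_j$ with $c\ge0$. The value $c=0$ is impossible, because $Y_i(t+1)\ge G^\infty_{ij}f(Y_j(t))$ would then force $Y_j\equiv1$. Following paths from the sources, we find that all the sequences are positive and not constant, and that they are proportional along every edge. Thus $Y_r$ and $Y_{r'}$ are proportional, which contradicts their periods. The run settles on $H$ with probability zero.

\subsection{Synchronized steady states}

From now on, $H$ is driven and has one source in each component.

For vectors $a,b$ let $(a\wedge b)_{ij}=a_ib_j-a_jb_i$. Let $K$ be a directed graph containing $H$. For an antisymmetric matrix $A$, let $[A]_K$ be the matrix with zero row sums that agrees with $A$ on the edges of $K$ and has no other off-diagonal entries. Let $W_K$ be the set of coupling matrices with positive diagonal whose positive weights are exactly those of $K$. We use these weights as coordinates, and put $M_K=(0,1)^N\times W_K$. A step without pruning is given by the polynomial map
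\[
T_K(x,G)=\bigl(x',\,G+\epsilon[x'\wedge x]_K\bigr),\qquad x'=Gf(x).
\]
If $f(x)$ is a multiple of $\one$, then $\partial x'/\partial G=0$, and so
\begin{equation}\label{eq:jac}
\det DT_K(x,G)=\det G\,\prod_i f'(x_i).
\end{equation}

Let $\mathcal B_K\subset M_K$ be the set of states whose run settles on $H$, with exponential convergence of the weights and exponential synchronization in each component. Let $\Sigma_K$ be the set of points of $M_K$ all of whose neighbourhoods meet $\mathcal B_K$ in positive measure. Put
\[
R_K=\{G\in W_K:\ (p\one,G)\in\Sigma_K\}.
\]
The sets $\Sigma_K$ and $R_K$ are closed in $M_K$ and $W_K$ respectively. Our aim is to find points of $R_K$ when $K$ is the complete graph.

\begin{lemma}\label{lem:back}
If $\zeta\in M_K$, $T_K(\zeta)\in\Sigma_K$ and $DT_K(\zeta)$ is invertible, then $\zeta\in\Sigma_K$. If $G\in R_K$ is invertible, then $(u\one,G)\in\Sigma_K$ for all $u\in(0,1)$.
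\end{lemma}

\begin{proof}
Near $\zeta$ no edge is pruned and $T_K$ is a diffeomorphism. This gives the first claim. The iterated preimages of $p$ under $f$ are dense, and none of them equals $0$, $1/2$ or $1$. Since $T_K(u\one,G)=(f(u)\one,G)$, the second claim follows from \eqref{eq:jac} and the closedness of $\Sigma_K$.
\end{proof}

Call an edge of $H$ \emph{internal} if its ends lie in the same strong component, and \emph{external} otherwise. Let $w_i$ and $\rho_i$ be the total weights of the external and of the internal edges into $i$. The next lemma is a nonlinear version, with learning, of the usual spectral criterion for synchronization \cite{JJ}. Its proof follows \cite{AYYK}.

\begin{lemma}\label{lem:trap}
Let $H$ be connected, with source $r$. If $G\in W_H$ and $w_i>1/2$ for all $i\ne r$, then $G\in R_H$.
\end{lemma}

\begin{proof}
Delete the row and column of $r$ from $G$ to obtain $G_*$. This matrix is block triangular. Its diagonal blocks are nonnegative with row sums $1-w_i<1/2$, so its spectral radius is less than $1/2$. Choose $\lambda<1/2$ and a weighted maximum norm such that $\|G'_*\|\le\lambda$ for all $G'$ near $G$.

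Put $u=x_r$ and $\delta_i=x_i-u$. In one step $u$ becomes $f(u)$, and
\[
\delta_i'=\sum_{j\ne r}G_{ij}\,\delta_j\,(f'(u)-4\delta_j).
\]
Thus $\|\delta'\|\le\lambda(|f'(u)|+\eta)\|\delta\|$ while $4\max_j|\delta_j|\le\eta$ and the matrix is near $G$. For small $\eta>0$, the arcsine average of $\log\bigl(\lambda(|f'|+\eta)\bigr)$ is negative. By the ergodic theorem there is $\kappa>0$ such that, for almost every $u$,
\[
C(u)=\sup_{n\ge0}\ e^{\kappa n}\prod_{k<n}\lambda\bigl(|f'(f^k(u))|+\eta\bigr)<\infty .
\]

Each weight changes by $O(\|\delta\|+\|\delta'\|)$ per step. Suppose that the initial matrix is close to $G$ and that $\|\delta(0)\|\le c/C(u)$, with $c$ small. By induction, $\|\delta(n)\|\le ce^{-\kappa n}$ for all $n$, and the total change of the weights is $O(c)$. These states lie in $\mathcal B_H$. By Fubini's theorem they have positive measure in every neighbourhood of $(p\one,G)$.
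\end{proof}

\subsection{Backward excursions}

A \emph{past} is a sequence of angles with $\vartheta_{-1}=\pi$, $\vartheta_0=\pi/2$ and $2\vartheta_k\equiv\vartheta_{k-1}\pmod{2\pi}$. For each $k\ge1$ there are two choices of $\vartheta_k$, which differ by $\pi$. The numbers $u_k=(1-\cos\vartheta_k)/2$ satisfy
\begin{equation}\label{eq:angle}
f(u_k)=u_{k-1},\qquad f'(u_k)=\frac{2\sin\vartheta_{k-1}}{\sin\vartheta_k}\qquad(k\ge0).
\end{equation}
A past is \emph{tame} if, from some index on, each step halves its distance from the cycle $\{\pm2\pi/3\}$. Then $u_k\to p$ geometrically. Every finite initial piece of a past has a tame continuation.

Fix a tame past, a set $S$ of nodes, an invertible $G\in W_K$ and a small $s\ne0$. Put $\tilde\vartheta_k=\vartheta_k-2^{-k}\arcsin2s$ and $\tilde u_k=(1-\cos\tilde\vartheta_k)/2$. These also satisfy \eqref{eq:angle}, and $\tilde u_0=1/2-s$. The \emph{excursion} from $G$ is a backward orbit $(x^{(k)},G^{(k)})$ of $T_K$ that begins with
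\begin{align*}
x^{(-1)}&=\tilde u_{-1}\one, & G^{(-1)}&=G,\\
x^{(0)}&=\tilde u_0\one+2s\one_S, & G^{(0)}&=G+\epsilon[x^{(0)}\wedge x^{(-1)}]_K.
\end{align*}
The second point is a preimage of the first because $f(1/2+s)=f(1/2-s)$, and it is a regular point by \eqref{eq:jac}. For $k\ge1$, we obtain $(x^{(k)},G^{(k)})$ from its predecessor by the local inverse of $T_K$ that sends $(\tilde u_{k-1}\one,G^{(k-1)})$ to $(\tilde u_k\one,G^{(k-1)})$.

For $k\ge1$ the numbers $\tilde u_k$ stay away from $0$, $1/2$ and $1$. By \eqref{eq:jac}, these inverses therefore exist on balls of a uniform radius, with uniformly bounded derivatives, as long as the matrices stay in a compact set of invertible ones. Put
\[
\delta^{(k)}=x^{(k)}-\tilde u_k\one,\qquad z^{(k)}=\delta^{(k)}/\sin\tilde\vartheta_k .
\]
Taylor's formula and \eqref{eq:angle} give
\begin{equation}\label{eq:rec}
z^{(k)}=(2G^{(k-1)})^{-1}z^{(k-1)}+O(|z^{(k-1)}|^2)\qquad(k\ge1).
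\end{equation}
The weights satisfy the exact identity
\begin{equation}\label{eq:weights}
G^{(k)}=G+\epsilon\bigl[\phi^{(k)}\wedge\one+\psi^{(k)}\bigr]_K,
\qquad \psi^{(k)}=\sum_{l=1}^k\delta^{(l)}\wedge\delta^{(l-1)},
\end{equation}
where
\begin{equation}\label{eq:phi}
\phi^{(k)}=\sum_{l=0}^k\bigl(\tilde u_{l-1}\delta^{(l)}-\tilde u_l\delta^{(l-1)}\bigr)
=\tilde u_{k-1}\delta^{(k)}+\sum_{l=0}^{k-1}(\tilde u_{l-1}-\tilde u_{l+1})\delta^{(l)} .
\end{equation}

Lemma \ref{lem:back} and closedness give the following principle.
\begin{itemize}
\item[(T)] If $G\in R_K$, and the excursion stays in $M_K$ and converges to $(p\one,G^{(\infty)})\in M_K$, then it lies in $\Sigma_K$ and $G^{(\infty)}\in R_K$.
\end{itemize}

Let $U$ be the open set of matrices all of whose eigenvalues have modulus greater than $1/2$. For $G\in U$ and an arbitrary past, define
\[
y_k=\sin\vartheta_k\,(2G)^{-k}\one_S,\qquad
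a_k=\sum_{l=0}^k(u_{l-1}y_l-u_ly_{l-1}),\qquad
q=\sum_{l=1}^\infty y_l\wedge y_{l-1}.
\]
Here $y_{-1}=a_{-1}=0$. The series converge uniformly, so $a_\infty$ and $q$ depend continuously on the past in the product topology.

\begin{lemma}\label{lem:exp}
Let $G\in R_K\cap U$. For every tame past, every $S$ and all small $s\ne0$, the hypotheses of (T) hold. Uniformly in $k\le\infty$,
\[
\phi^{(k)}=2s\,a_k+O(s^2),\qquad\psi^{(k)}=O(s^2),\qquad\psi^{(\infty)}=4s^2q+O(|s|^3).
\]
\end{lemma}

\begin{proof}
Choose a norm and a number $\theta$ with $\|(2G)^{-1}\|<\theta<1$. Suppose that $\|z^{(l)}\|\le\|z^{(0)}\|\theta^l$ for $l<k$. Then \eqref{eq:weights} and the first form of \eqref{eq:phi} give $G^{(k-1)}=G+O(s)$, uniformly in $k$. For small $s$, \eqref{eq:rec} gives the same bound on $z^{(k)}$. Hence the bound holds for all $k$, and the excursion stays in $M_K$ and converges. Moreover $z^{(k)}=(2G)^{-1}z^{(k-1)}+O(s^2\theta^k)$, so that $\delta^{(k)}=2sy_k+O(s^2\theta^k)$. Substitution into \eqref{eq:weights} and \eqref{eq:phi} completes the proof.
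\end{proof}

Now choose the past by tossing a fair coin at each step. The other choice at step $l\ge1$ replaces $y_l$ by $-y_l$ and $u_l$ by $1-u_l$. Given the earlier choices, $y_l$ thus has mean $0$ and $u_l$ has mean $1/2$. Since $u_{-1}=1$, $y_0=\one_S$ and $\sin^2\vartheta_1=1/2$, we obtain
\begin{equation}\label{eq:means}
\E a_\infty=\tfrac12\one_S,\qquad\E q=0,\qquad
\E(q\sin\vartheta_1)=\tfrac14\,(G^{-1}\one_S)\wedge\one_S .
\end{equation}

\subsection{Steering the weights}

While both edges of a double link exist, learning conserves $G_{ij}+G_{ji}$. We therefore work in a \emph{slice}, by which we mean an affine space $\{G+[A]_K:A^{\mathsf T}=-A\}$. We call the directions $[\phi\wedge\one]_K$ \emph{gradients}. By Lemma \ref{lem:exp}, an excursion moves the weights along a gradient at first order in $s$. The other directions appear at second order.

Let $F$ be relatively closed in an open subset $\Omega$ of a Euclidean space. A vector $\xi\ne0$ is an \emph{exterior normal} to $F$ at $G\in F$ if the open ball with centre $G+\xi$ and radius $|\xi|$ lies in $\Omega\setminus F$. In that case
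\begin{equation}\label{eq:normal}
2\langle\xi,G'-G\rangle\le|G'-G|^2\qquad\text{for all }G'\in F.
\end{equation}
Bony's theorem \cite{Bony} states that if a Lipschitz vector field on $\Omega$ is orthogonal to all exterior normals of $F$, then every integral curve that meets $F$ lies in $F$.

\begin{lemma}\label{lem:steer}
Let $O\subset W_K\cap U$ be a connected open subset of a slice, and suppose that $O$ meets $R_K$. Assume either that all matrices in $O$ have simple eigenvalues, or that some gradient has simple eigenvalues. Then $O\subset R_K$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the part of $W_K\cap U$ in the slice, and let $F=R_K\cap\Omega$. Let $\xi$ be an exterior normal to $F$ at $G$. There is an antisymmetric matrix $\Xi\ne0$ such that
\[
\langle\xi,[a\wedge b]_K\rangle=a^{\mathsf T}\Xi b\qquad\text{for all }a,b.
\]

By Lemma \ref{lem:exp}, $F$ contains points $G+2\epsilon s[a_\infty\wedge\one]_K+O(s^2)$ for both signs of $s$. So \eqref{eq:normal} gives $a_\infty^{\mathsf T}\Xi\one=0$ for all tame pasts, and by continuity for all pasts. Averaging with \eqref{eq:means}, we get $\one_S^{\mathsf T}\Xi\one=0$ for every $S$, that is, $\Xi\one=0$. Every exterior normal is thus orthogonal to every gradient. By Bony's theorem, $F$ is invariant under motion along gradients within $\Omega$.

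We may therefore subtract the gradient term from $G^{(\infty)}$ in \eqref{eq:weights}. This shows that $F$ contains $G+4\epsilon s^2[q]_K+O(|s|^3)$. By \eqref{eq:normal} and continuity, $\langle\xi,[q]_K\rangle\le0$ for all pasts. This continuous function of the past has mean zero, so it vanishes identically. The last formula in \eqref{eq:means} now gives
\[
\one_S^{\mathsf T}\,\Xi G^{-1}\one_S=0\qquad\text{for every }S.
\]
Taking sets of one and of two nodes, we see that $\Xi G^{-1}$ is antisymmetric. Equivalently, $G^{\mathsf T}\Xi=\Xi G$.

Suppose that $G$ has simple eigenvalues. We use an argument of linear algebra that goes back at least to \cite{TZ}. For complex eigenvectors $v,v'$ with eigenvalues $\lambda\ne\lambda'$, we have $(\lambda-\lambda')\,v^{\mathsf T}\Xi v'=0$. Also $v^{\mathsf T}\Xi v=0$ by antisymmetry. Hence $\Xi=0$, a contradiction. So $F$ has no exterior normal at a matrix with simple eigenvalues.

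A nonempty, proper, relatively closed subset of a connected open set has an exterior normal somewhere: take its nearest point to an outside point close to its boundary. This proves the lemma under the first assumption.

Under the second assumption, let $V$ be a gradient with simple eigenvalues, and let $G\in F\cap O$. The discriminant of the characteristic polynomial of $G+tV$ is a polynomial in $t$ whose leading coefficient is the discriminant for $V$. So for small $t\ne0$ the matrix $G+tV$ has simple eigenvalues, and it lies in $F$. By the first case, a neighbourhood of it lies in $F$. Moving back along $V$, we find that a neighbourhood of $G$ lies in $F$. Thus $F\cap O$ is open and closed in $O$.
\end{proof}

\subsection{Crossing the synchronization threshold}

Lemma \ref{lem:trap} applies above the threshold $w_i=1/2$, and Lemma \ref{lem:steer} applies below it. We connect the two regions one strong component at a time.

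\begin{lemma}\label{lem:cross}
The set $R_H$ contains matrices arbitrarily close to $I$.
\end{lemma}

\begin{proof}
The components of $H$ evolve independently, so we may assume that $H$ is connected and has at least two nodes. Order its strong components $B_0=\{r\},B_1,\dots,B_m$ so that external edges go forwards. Each node $i\ne r$ has $d_i\ge1$ external edges coming in. Put
\[
J_i=[\,1-w_i-2\rho_i,\ 1-w_i\,].
\]
This is the real diameter of the $i$th Gershgorin disc of the diagonal block of $G$ that contains $i$. If the intervals $J_i$ are disjoint and lie in $(1/2,1)$, then $G$ has simple eigenvalues and belongs to $U$.

Let $G^\star$ have weight $1/(2d_i)$ on each external edge into $i$, and weight $0$ on internal edges. Distances between matrices are measured by the largest entry. Fix $\eta_0>0$ so that matrices on $H$ within $2\eta_0$ of $G^\star$ are uniformly invertible and have positive diagonal entries and positive external weights. We prove the following by downward induction on $\ell$.

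\begin{itemize}
\item[(P$_\ell$)] For every $\eta\in(0,\eta_0)$, the rows of the nodes in $B_{\ell+1}\cup\dots\cup B_m$ can be chosen within $\eta$ of those of $G^\star$, with disjoint intervals $J_i\subset(1/2,1)$, such that the following holds. Whenever the other rows are chosen within $\eta_0$ of those of $G^\star$, with positive weights and with $w_i>1/2$ for $i\ne r$, the resulting matrix is in $R_H$.
\end{itemize}

Statement (P$_m$) follows from Lemma \ref{lem:trap}. Assume (P$_\ell$) with $\ell\ge1$. Write $B=B_\ell$, and let $B^-$ and $B^+$ be the unions of the earlier and of the later strong components. Fix the rows of $B^+$ as given by (P$_\ell$) for $\eta/2$. Number the nodes of $B$ by $i=1,\dots,|B|$.

We use an excursion with $S=B$ and $s>0$. The subnetwork $B^-$ is autonomous and starts synchronized. So it has $\delta^{(k)}=0$ throughout, its rows do not change, and the rest of the excursion does not depend on these rows. The subnetwork $B^-\cup B$ is also autonomous. Thus \eqref{eq:rec} holds for $z_B$ alone, with the block $G_{BB}$ in place of $G$. For steps at which the angles are within $1/5$ of the cycle $\{\pm2\pi/3\}$, its error term is at most $C_0|z_B|^2$ in the maximum norm, where $C_0$ depends only on $H$, $\eta_0$ and $\epsilon$.

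\medskip\noindent\emph{Choice of the excursion.} Put $L=36\epsilon+1$, and fix $\Lambda>\max(20NL,\,6C_0)$. For any past,
\[
\beta_k:=\sum_{l=0}^k(u_{l-1}\sin\vartheta_l-u_l\sin\vartheta_{l-1})
=\tfrac12\sin\vartheta_k+\tfrac12\sum_{l=0}^k\sin\vartheta_l ,
\]
because the $l$th term equals $\sin\vartheta_l-\frac12\sin\vartheta_{l-1}$. On the cycle $\{-2\pi/7,-4\pi/7,-8\pi/7\}$ of the doubling map, the sines add up to $-\sqrt7/2$. Let the past approach this cycle for a long time and then turn to the cycle $\{\pm2\pi/3\}$. It comes within $1/10$ of the latter in a bounded number of steps. We thus obtain a tame past and an index $k_0$ with two properties. First,
\[
\beta:=-\beta_{k_0}>\frac{N\Lambda}{2\epsilon}.
\]
Second, from index $k_0-1$ on, the distance from $\{\pm2\pi/3\}$ is at most $1/10$ and is halved at each step. In particular, $\sum_{l\ge k_0}|\tilde u_{l-1}-\tilde u_{l+1}|\le1$ for small $s$.

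Give each internal edge of $B$ the weight $Ls$. Give the external edges into $i\in B$ equal weights, with total
\[
w_i=\tfrac12+2\epsilon d_i\beta s-i\Lambda s>\tfrac12 .
\]
Choose the rows of $B^-$ in any way allowed by (P$_\ell$). For small $s$ the resulting matrix $G$ is in $R_H$. From here on $s$ is small in terms of all previous choices, uniformly in the rows of $B^-$.

\medskip\noindent\emph{Steps up to $k_0$.} We have $2G_{BB}=I+O(s)$. By \eqref{eq:rec} and \eqref{eq:phi},
\[
z_i^{(k)}=2s+O(s^2),\qquad\phi_i^{(k)}=2s\beta_k+O(s^2)\qquad(i\in B,\ 0\le k\le k_0).
\]
By \eqref{eq:weights}, the internal weights of $B$ remain $Ls+O(s^2)$. At index $k_0$ we have $w_i=\frac12-i\Lambda s+O(s^2)$.

\medskip\noindent\emph{Steps after $k_0$.} We claim that, in the maximum norm,
\begin{equation}\label{eq:decay}
|z_B^{(k)}|\le3s(1-\Lambda s)^{k-k_0}\qquad(k\ge k_0).
\end{equation}
This holds for $k=k_0$. Suppose that it holds up to $k$. By the second form of \eqref{eq:phi}, $|\phi_i^{(k)}-\phi_i^{(k_0)}|\le9s$ for $i\in B$. On the edges into $B$, the entries of $\psi^{(k)}-\psi^{(k_0)}$ are at most $18s/\Lambda\le18s$ in absolute value. So each weight into $B$ has moved by at most $36\epsilon s$ since index $k_0$. The internal weights therefore lie in $(0,2Ls)$, and
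\begin{equation}\label{eq:J}
J_i\subset\tfrac12+i\Lambda s+[-5NLs,\ NLs]\qquad(i\in B).
\end{equation}
These intervals are disjoint and lie to the right of $\frac12+\frac34\Lambda s$. By diagonal dominance, $(2G^{(k)}_{BB})^{-1}$ has norm at most $(1+\frac32\Lambda s)^{-1}$. Hence
\[
|z_B^{(k+1)}|\le\Bigl((1+\tfrac32\Lambda s)^{-1}+3C_0s\Bigr)|z_B^{(k)}|\le(1-\Lambda s)|z_B^{(k)}| .
\]
This proves \eqref{eq:decay}, and with it \eqref{eq:J} for all $k\ge k_0$.

\medskip\noindent\emph{The later components.} On $B^+$, equation \eqref{eq:rec} reads
\[
z_{B^+}^{(k)}=(2G^{(k-1)}_{B^+B^+})^{-1}z_{B^+}^{(k-1)}+O(|z_B^{(k-1)}|)+O(|z^{(k-1)}|^2).
\]
The eigenvalues of $G_{B^+B^+}$ exceed $1/2$. In a suitable norm, the matrix in the first term is therefore a uniform contraction while the rows of $B^+$ stay in a fixed neighbourhood of their starting values. As long as they do, induction gives $|z^{(k)}|\le Cs(1-\Lambda s)^k$, with $C$ independent of $s$ and $k$. The second form of \eqref{eq:phi} then gives $\phi^{(k)}=O(s)$, and summing a geometric series gives $\psi^{(k)}=O(s)$. So these rows move by only $O(s)$ and never leave the neighbourhood.

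The excursion thus stays in $M_H$ and converges, and $G^{(\infty)}\in R_H$ by (T). Its intervals for $B$ satisfy \eqref{eq:J}. For small $s$ they lie to the left of the intervals for $B^+$, which are still disjoint and inside $(1/2,1)$. Its rows in $B\cup B^+$ are within $\eta$ of those of $G^\star$ and do not depend on the rows of $B^-$. This proves (P$_{\ell-1}$).

\medskip\noindent\emph{Conclusion.} By (P$_0$), there is $G\in R_H$ with internal weights less than $\eta$ and with disjoint intervals in $(1/2,1)$. Let $O$ consist of the matrices in $W_H$, in the slice of $G$, whose intervals are disjoint, lie in $(1/2,1)$ and occur in the same order. This set is convex and open in the slice, so $O\subset R_H$ by Lemma \ref{lem:steer}.

An external edge is never part of a double link, so the external weights vary freely in the slice. Keep the internal weights, and give the $w_i$ the values $3N\eta,\ 6N\eta,\dots$ in the required order. For small $\eta$ this yields a matrix of $O$ within $O(\eta)$ of $I$.
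\end{proof}

\subsection{Restoring the pruned edges}

\begin{lemma}\label{lem:restore}
Let $K'$ be obtained from $K$ by adding an edge $j\to i$. Every $G\in R_K\cap U$ is a limit of matrices in $R_{K'}$.
\end{lemma}

\begin{proof}
Take $S=\{i\}$ and put $\alpha_k=(a_k)_i-(a_k)_j$. By \eqref{eq:means} and continuity, there is a tame past with $\alpha_\infty>0=\alpha_{-1}$. The sequence $(\alpha_k)_{k\ge-1}$ therefore attains its minimum at a last index $h$, and
\[
\inf_{k>h}(\alpha_k-\alpha_h)>0 .
\]

Follow the excursion from $G$, with $s>0$, up to index $h$. The point reached lies in $\Sigma_K$. Give the new edge the weight $0$ there, and continue the excursion with $T_{K'}$ in place of $T_K$. The estimates in Lemma \ref{lem:exp} do not depend on the edge set and remain valid. At every index $k>h$, the new edge has weight
\[
2\epsilon s(\alpha_k-\alpha_h)+O(s^2).
\]
For small $s$ this is positive and bounded away from zero, uniformly in $k$.

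The polynomial map $T_{K'}$ takes a neighbourhood of the point with index $h+1$ diffeomorphically onto a neighbourhood of the point with index $h$. Consider the points of the latter at which the new weight is negative and the other coordinates lie in $\mathcal B_K$. They have positive measure, however small the neighbourhood. Their preimages lose the new edge in one step and land in $\mathcal B_K$. So the point with index $h+1$ belongs to $\Sigma_{K'}$. By Lemma \ref{lem:back}, so does the rest of the excursion. Its limit matrix lies in $R_{K'}$ and is within $O(s)$ of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Matrices near $I$ belong to $U$. By Lemma \ref{lem:cross} and repeated use of Lemma \ref{lem:restore}, $R_K$ contains matrices arbitrarily close to $I$ for every $K\supseteq H$. For the complete graph, it therefore contains a matrix with all weights in $(0,g)$. By the definition of $R_K$, this completes the proof of (a).

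For (b), number the nodes so that the edges of $H$ go forwards, and let $K$ consist of all edges $j\to i$ with $j<i$. Then $W_K\cap U$ is the convex set on which all diagonal entries exceed $1/2$, and it is open in a single slice. The gradient with $\phi_i=i$ is triangular, with the distinct diagonal entries $-i(i-1)/2$. By Lemma \ref{lem:steer}, $W_K\cap U\subset R_K$.

Given $G^0$, let $G^1\in W_K$ have the weights $G^0_{ij}+G^0_{ji}$. Its diagonal entries exceed $1-2g(N-1)=1/2$, so $G^1\in R_K\cap U$. Let $\bar K$ be the complete graph. By Lemma \ref{lem:restore}, there are matrices $G^2\in R_{\bar K}$ arbitrarily close to $G^1$. Let $O$ be the part of $W_{\bar K}$ in the slice of such a $G^2$. It is convex, and $G_{ij}+G_{ji}<2g$ on it. We check the remaining hypotheses of Lemma \ref{lem:steer}.

First, $O\subset U$. Let $G\in O$ and $Gv=\lambda v$ with $\lambda\ne1$. Choose $i,k$ so that $|v_i-v_k|>0$ is largest. Then
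\[
(1-\lambda)(v_i-v_k)=(G_{ik}+G_{ki})(v_i-v_k)+\sum_{j\ne i,k}\bigl(G_{ij}(v_i-v_j)+G_{kj}(v_j-v_k)\bigr).
\]
Each term of the sum has modulus at most $\max(G_{ij},G_{kj})\,|v_i-v_k|$. Hence $|1-\lambda|<2g(N-1)=1/2$.

Second, we need simple eigenvalues. For $N=2$ the eigenvalues $1$ and $1-G_{12}-G_{21}$ are always distinct. For $N\ge3$, choose distinct real $\phi_i$ with sum zero, one of which is zero, and put $V=[\phi\wedge\one]_{\bar K}$. The polynomial $\prod_i(t-\phi_i)$ has $N-1$ distinct nonzero critical points $t$. For each of them, the vector $v_i=1/(\phi_i-t)$ has sum zero and satisfies $Vv=-Nt\,v$ modulo $\one$. Since $V\one=0$, the gradient $V$ has $N$ distinct eigenvalues.

Thus $O\subset R_{\bar K}$. In particular $G^0+G^2-G^1\in R_{\bar K}$ when $G^2$ is close to $G^1$. Letting $G^2\to G^1$ gives $G^0\in R_{\bar K}$. This matrix is invertible by the eigenvalue bound above, and Lemma \ref{lem:back} gives (b).
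\end{proof}

\section{Discussion}

We have shown that temporal learning in a network of logistic maps has true steady states, reached with positive probability from the globally coupled network, at every size and learning rate. Their underlying graphs are arbitrary. A power law with any exponent and any mean degree occurs whenever a graph with that degree sequence exists, and so does every preferential attachment graph. Directions do matter. Among driven networks, the only obstruction is the presence of two sources in one component.

This changes the interpretation of the universality proposed in \cite{JK}. Sparsity, a broad degree distribution and the absence of noncyclic triangles and double links are not constraints imposed by the learning rule. Nor is the creation of new edges needed to obtain a dense steady state. By Theorem \ref{thm}(b), even a very accurate knowledge of the initial weights does not exclude any underlying graph. The regularities seen in simulations must therefore come from the relative sizes of the basins.

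We have no estimate of these sizes, and many of them may be extremely small. Whether the final network is sparse and heavy tailed with probability tending to one as $N\to\infty$ remains open. Our classification also leaves out directed networks that are not driven, such as a cyclic triangle without input. Finally, it concerns noiseless runs in which the weights converge, whereas \cite{JK} also reports weights that keep fluctuating about a mean. It would be interesting to know whether such fluctuations can persist for ever with positive probability.

\end{document}
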